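# Exact complexity functions in every strong orbit equivalence class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be an integer sequence that is log-concave up to a bounded factor, with $g(n+1)/g(n)\to\alpha>1$ and $g(n)\ge n^8\alpha^n$. We prove that every minimal Cantor system is strongly orbit equivalent to a minimal subshift with exactly $g(n)$ words of length $n$, for all large $n$. We also find the necessary and sufficient condition in the low-complexity theorem of Cecchi-Bernales and Donoso, and we replace the lower limit in their high-complexity theorem by a limit.

## 1. Introduction

Write $p_Y(n)$ for the number of words of length $n$ in a subshift $Y$. If $Y$ has entropy $\log\alpha$, then $p_Y(n)\ge\alpha^n$ for all $n$. We abbreviate "strongly orbit equivalent" to SOE.

### Previous results

Every SOE class of minimal Cantor systems contains a system of entropy zero (Boyle–Handelman [1]) and subshifts of every finite entropy (Sugisaki [14]). It also contains subshifts of arbitrarily low superlinear complexity [4].

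The finest results in positive entropy are due to Cecchi-Bernales and Donoso [5]. Suppose that $\frac1n\log g_n\to\log\alpha$. They find in every SOE class a subshift of entropy $\log\alpha$ with either one of the following properties.

* $\liminf g_n/p_Y(n)=0$, for any $\alpha\ge1$ [5, Theorem 1.4].
* $\liminf p_Y(n)/g_n=0$, for $\alpha>1$, under a further condition that forces $g_n\ge\alpha^ne^{\sqrt n}$ along a subsequence [5, Theorem 1.2]. They leave open whether this condition is necessary [5, Remark 1.3].

Without any constraint on the SOE class, Greenfeld, Moreira and Zelmanov [10], and the same authors with Leemann [11], realize very general functions up to the equivalence $C^{-1}f(n/C)\le p_Y(n)\le Cf(Cn)$. This equivalence identifies all exponentially growing functions. Cassaigne [3] prescribes $\log p_Y$ asymptotically for intermediate growth. See [7] for a recent account of the zero-entropy case.

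### New results

Throughout, $(X,T)$ is an arbitrary minimal Cantor system and $K^0(X)$ is its ordered dimension group with unit.

**Theorem A.** Let $\alpha>1$, and let $g$ be a sequence of positive integers such that

1. $g(n+1)/g(n)\to\alpha$;
2. $\log g$ differs from a concave sequence by a bounded amount;
3. $\liminf g(n)/(n^8\alpha^n)>0$.

Then there is a minimal subshift $Y$, SOE to $X$, such that
$$p_Y(n)=g(n)\qquad\text{for all sufficiently large } n.$$

Examples are $n^82^n$, $\lfloor 2^{n+\sqrt n}\rfloor$ and $\lfloor\pi^ne^{n/\log (n+1)}\rfloor$. The hypotheses are stable under perturbations of size $o(g(n))$. To my knowledge, Theorem A is new even without the requirement on the SOE class.

**Theorem B.** Let $\alpha>1$ and let $(g_n)$ be any positive sequence. There is a minimal subshift $Y$, SOE to $X$, with entropy $\log\alpha$ and $\liminf p_Y(n)/g_n=0$ if and only if
$$\limsup g_n/\alpha^n=\infty .$$
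In that case one can also require $p_Y(n)\le n^6\alpha^n$ for all large $n$. If $K^0(X)$ is divisible, $Y$ can be taken Toeplitz.

In particular, the condition in [5, Theorem 1.2] is not necessary.

**Theorem C.** Let $\alpha\ge1$ and $\frac1n\log g_n\to\log\alpha$. There is a minimal subshift $Y$, SOE to $X$, with entropy $\log\alpha$ and $\lim g_n/p_Y(n)=0$.

The subshifts in [5] are *pseudo-Toeplitz*. Proposition 10 shows that every infinite minimal subshift is pseudo-Toeplitz, so Theorems B and C contain Theorems 1.2 and 1.4 of [5].

Every metrizable Choquet simplex is the simplex of invariant measures of some $X$ with divisible $K^0(X)$ (see the proof of [5, Corollary 1.5]), and SOE preserves this simplex. Hence all three theorems hold with a prescribed simplex in place of a prescribed class, with $Y$ Toeplitz in Theorem B.

Hypothesis 3 cannot simply be deleted (Proposition 11). I do not claim that the exponent $8$ is optimal.

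### Outline

We first build a hierarchy of words with the right dimension group and with complexity $o(n^8\alpha^n)$. For each $n$ we then insert about $g(n)$ optional words $iwj$ of length $n$, whose proper factors are present in any case. Switching on one such word adds at most one factor of length $n$ and no shorter factor. We estimate the complexity accurately enough to set the switches one length at a time.

The switches are suggested by Cassaigne's relation between bispecial words and second differences of the complexity [2]. Using rearrangements of one word to preserve the dimension group follows [14, 5].

## 2. Three tools

We use two standard theorems.

* Two minimal Cantor systems are SOE if and only if their dimension groups are isomorphic as ordered groups with unit [8].
* Every minimal Cantor system has nested Kakutani–Rokhlin partitions that generate the topology and whose bases shrink to a point. Any such sequence gives a Bratteli–Vershik model, and $K^0$ is the inductive limit of its incidence matrices [9].

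A Bratteli diagram has vertex sets $V_k$, with $|V_0|=1$, and $V_{k+1}\times V_k$ incidence matrices $M_k$. The *height* $h(v)$ is the number of paths from the root to $v$.

### Hierarchies of words

Let $A_0,A_1,\dots$ be finite alphabets, and let $\tau$ assign to each letter of $A_{k+1}$ a word over $A_k$. Letters of $A_k$ have *level* $k$. For a word $w$ over $A_k$, let $\overline w=\tau^k(w)$ be its *expansion* over $A_0$, and let $\|w\|$ be the length of $\overline w$. Let $Y\subset A_0^{\mathbb Z}$ consist of the sequences all of whose factors occur in expansions of letters.

**Lemma 1.** Let $(V_k,M_k)$ be a Bratteli diagram with dimension group $K^0(X)$. Assume the following.

* **(H1)** The map $\tau$ is injective on $A_{k+1}$. There are distinct $\mathsf a_k,\mathsf b_k\in A_k$ such that each $\tau(w)$, $w\in A_{k+1}$, begins with $\mathsf a_k$, ends with $\mathsf b_k$, contains every letter of $A_k$, and does not contain $\mathsf b_k\mathsf a_k$.
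* **(H2)** Each $w\in A_k$ has a *type*, a row vector $\theta(w)\in\mathbb Z_{\ge0}^{V_k}$. Every basis vector $e_v$ is a type, and $\theta=1$ on $A_0$. With $\theta$ extended additively to words, $\theta(\tau(w))=\theta(w)M_k$ for $w\in A_{k+1}$.
* **(H3)** For every $j$ and $z\in A_j$ there are $k>j$ and $\varphi\in\mathbb Z^{V_k}$ such that $z$ occurs exactly $\theta(w)\cdot\varphi$ times in $\tau^{k-j}(w)$, for all $w\in A_k$.

Then $Y$ is an infinite minimal subshift SOE to $X$. Its language is the set of factors of expansions of letters, and distinct words over $A_k$ have distinct expansions.

*Proof.* Each letter of level $k+1$ contains all letters of level $k$. This gives minimality and the description of the language.

By compactness, every point of $Y$ can be cut into expansions of level-$k$ letters. In a level-$k$ decomposition, the cuts of level $k+1$ are exactly the occurrences of $\mathsf b_k\mathsf a_k$. By induction, expansion is injective, and decompositions are unique and locally determined. Since lengths tend to infinity, uniqueness excludes periodic points.

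The decompositions define nested Kakutani–Rokhlin partitions with towers indexed by $A_k$. Every cut of level $k+1$ is surrounded by $\overline{\mathsf b_k}\,.\,\overline{\mathsf a_k}$. So the partitions generate the topology and their bases shrink to a point. Thus $K^0(Y)=\varinjlim\mathbb Z^{A_k}$.

Define $\Theta_k:\mathbb Z^{V_k}\to\mathbb Z^{A_k}$ by $\Theta_k(\varphi)=(\theta(w)\cdot\varphi)_w$. By (H2), these maps are order embeddings that commute with the connecting maps and preserve the unit. By (H3), the induced map of inductive limits is onto. ∎

### Choice of the diagram

The next lemma uses the device from the proof of [5, Theorem 1.1].

**Lemma 2.** A diagram for $K^0(X)$ can be built inductively with the following freedom. Once $M_0,\dots,M_{k-1}$ are chosen, the set $V_{k+1}$ is fixed. For every sufficiently large integer $H$ one can then choose $M_k$ so that
$$H-O(1)\le h(v)\le H\qquad(v\in V_{k+1}),$$
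and all entries of $M_k$ tend to infinity with $H$. If $K^0(X)$ is divisible, one can instead have $h(v)=H$ for all $v$, with $H$ ranging over an infinite set.

*Proof.* Start with a diagram for $X$ with positive matrices. Since $X$ is infinite, the entries of the matrix from a fixed level to a late level tend to infinity.

Suppose that $V_k$ has been inserted in this diagram and is joined to a later original level $U$ by a positive matrix $E$. Put $V_{k+1}=U\times\{0,1\}$. Let $D$ be the $V_{k+1}\times U$ matrix whose only nonzero entries are
$$D((u,e),u)=\lfloor H/h(u)\rfloor-e,$$
and put $M_k=DE$.

Every large integer is a combination, with positive integer coefficients, of two given consecutive positive integers. So the matrix from $U$ to a late enough original level factors as $E'D$ with $E'$ positive. This continues the induction. The old and new diagrams interlace, so they have the same dimension group.

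In the divisible case, let $H$ be a common multiple of the heights on $U$, and take $V_{k+1}=U$ and $D=\operatorname{diag}(H/h(u))$. The class of each $e_u$ is divisible by $H/h(u)$ in the limit, hence at a finite level. This again gives a factorization $E'D$. ∎

### Digit words

Until Section 7, fix $\alpha>1$. For real *bases* $\beta_1,\dots,\beta_\ell\ge\alpha$, let $\mathcal B(\beta_1,\dots,\beta_\ell)$ be the set of strings $d_1\cdots d_\ell$ of nonnegative integers such that
$$\sum_{i>j}\frac{d_i}{\beta_{j+1}\cdots\beta_i}<1\qquad(0\le j<\ell).$$
Then $d_i<\beta_i$. The set increases with the bases, and a substring belongs to the set defined by the corresponding bases. The following is Rényi's count [13], for variable bases as in [6].

**Lemma 3.** If $B=\beta_1\cdots\beta_\ell$, then $B\le|\mathcal B(\beta_1,\dots,\beta_\ell)|\le\frac{\alpha}{\alpha-1}B$.

*Proof.* These strings are exactly the first $\ell$ greedy digits of the points of $[0,1)$. The points with a given string lie in an interval of length $1/B$, which gives the lower bound.

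If $d_\ell\ge1$, lowering $d_\ell$ by one gives the greedy string of a full interval of length $1/B$. So at most $B$ strings end in a nonzero digit. The others correspond to $\mathcal B(\beta_1,\dots,\beta_{\ell-1})$. Induction gives the bound $B(1+\alpha^{-1}+\alpha^{-2}+\cdots)$. ∎

## 3. The construction

Let $g$ be as in Theorem A, and write
$$\log g(n)=n\log\alpha+\psi(n)+O(1)$$
with $\psi$ concave. Then $\psi\to\infty$ and $\psi(n)=o(n)$. So $\psi$ is nondecreasing and its increments tend to $0$. Also
$$g(n)\le C\alpha^{n-m}g(m)\quad\text{whenever }\psi(n)\le\psi(m)+1,\text{ in particular for }n\le m. \tag{1}$$
Here and below, $C$ denotes constants depending only on $\alpha$ and $g$.

Since $2/\alpha-1/\alpha^2<1$, we can fix $\varepsilon\in(0,1)$ with
$$\frac{2(1+\varepsilon)}{\alpha}-\frac{1-\varepsilon}{\alpha^2}+\varepsilon<1. \tag{2}$$
We also fix large integers $K\ge\alpha$ and $J$. They depend only on $\alpha,g,\varepsilon$ and are specified in Proposition 8.

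### 3.1. Letters and parameters

We build the diagram by Lemma 2, writing $H_k$ for the value of $H$ used for $V_k$. Pick $u_k\in V_k$ and put $h_k=h(u_k)$. The alphabet $A_k$ consists of:

* for each $u\in V_k$, exactly $\lceil4\alpha^{h(u)}\rceil$ *digits* of type $e_u$, numbered from $0$;
* two *markers* $\mathsf a_k,\mathsf b_k$ of type $e_{u_k}$;
* finitely many *special* letters.

Digits and markers are called *ordinary*. The digit $0$ of type $e_{u_k}$ is denoted $\mathsf o_k$. The special letters of level $0$ are $K$ further symbols called *pins*, indexed by $1,\dots,K$. Special letters of level $k\ge1$ all have type $t_ke_{u_k}$, hence expansions of length $t_kh_k$.

A *digit word* is a word in the digits of one type $e_u$. It has *rate at most* $\sigma$ if it belongs to $\mathcal B(\sigma^{h(u)},\dots,\sigma^{h(u)})$.

Put $s_0=n_0=1$ and $r_0=0$. For $k\ge1$ we choose, in this order:

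1. $H_k$, the set $V_{k+1}$, and the ordinary letters of level $k$;
2. an integer $s_k$, and $r_k=2s_k$;
3. an integer $N_k$;
4. an integer $t_k$, and the special letters of level $k$;
5. an integer $n_k$.

Each of $H_k,s_k,N_k,t_k,n_k$ is more than ten times every earlier parameter and every length $\|w\|$ of a letter already constructed. Further largeness conditions appear below.

We write $C_k$ for constants depending only on $\alpha,g,K$, the sets $V_0,\dots,V_{k+1}$, and the heights on $V_0,\dots,V_k$. These data are fixed before $s_k$, and only finitely many such constants occur for each $k$. So we may require
$$C_k\le\log s_k\qquad(k\ge1) \tag{3}$$
for all of them.

For $\alpha\le\sigma\le e\alpha$, Lemma 3 gives two estimates that we use repeatedly. There are at most $C\sigma^\ell$ digit words $x$ of a given type with rate at most $\sigma$ and $\|x\|=\ell$. The expansions of all level-$k$ digit words of rate at most $\sigma$ have, together, at most $C_k\sigma^q$ factors of length $q$.

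### 3.2. Ordinary letters

Suppose $A_k$ and $n_k$ are given. We drop the index $k$ from $\mathsf a,\mathsf b,\mathsf o$. Let $\Delta$ be a word listing each letter of $A_k\setminus\{\mathsf a,\mathsf b,\mathsf o\}$ once. Fix an injection $\iota:V_{k+1}\to\mathbb N$. For large $H=H_{k+1}$ put
$$\sigma_k=\alpha(H\log H)^{1/H}\le\alpha e^{1/n_k}.$$
For $v\in V_{k+1}$, consider the words
$$\mathsf a\,\mathsf o^{\,n_k+\iota(v)}\,\Delta\,\Big(\prod_{u\in V_k}\mathsf o^{\,n_k}x_u\Big)\,\mathsf o^{\,n_k}\,\mathsf b, \tag{4}$$
where $x_u$ is a word in the digits of type $e_u$, of rate at most $\sigma_k$. The number of letters of each $x_u$ is determined by requiring that (4) have type $e_vM_k$. For large $H$, this number is at least $n_k$.

The part of (4) outside the $x_u$ does not depend on $H$. By Lemma 3, there are therefore at least $c\,\alpha^{h(v)}H\log H$ words (4), with $c>0$ independent of $H$.

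Among the letters of levels at most $k$ not treated at an earlier step, choose one of lowest level, say $z\in A_j$. The number of occurrences of $z$ in the level-$j$ expansion of (4) takes at most $H+1$ values. So for large $H$, some value $\varphi(v)$ is taken by at least $\lceil4\alpha^{h(v)}\rceil+2$ words. We take distinct words with this value as the $\tau$-images of the ordinary letters of type $e_v$, and call $z$ treated. Every letter is eventually treated.

Since $\log(x\log x)/x$ decreases for $x\ge5$,
$$\sigma_k^{\,q}\le\alpha^q\,m\log m\qquad(m\ge5,\ q\le\min(m,H_{k+1})). \tag{5}$$

### 3.3. Bodies

Bodies will form the two ends of the optional words. They are designed so that deleting symbols from the outer end reduces their number quickly.

Put $\Phi(r)=\alpha^r(r+1)^2$ and $I_k=\{r_k,\dots,r_k+h_k-1\}$. For $r\in I_k$ we define a set $\Lambda_k(r)$ of *left bodies* $\lambda$, each with an expansion $\overline\lambda$ of length $r$.

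The set $\Lambda_0(0)$ consists of the empty body. Given $r\in I_{k+1}$, write uniquely $r=r'+(\ell+1)h_k$ with $r'\in I_k$, and put
$$\beta_i=\frac{\Phi(r'+ih_k)}{\Phi(r'+(i-1)h_k)}\qquad(1\le i\le\ell).$$
These bases lie between $\alpha^{h_k}$ and $4\alpha^{h_k}$. Let $\Lambda_{k+1}(r)$ consist of the pairs $(\lambda,x)$ with $\lambda\in\Lambda_k(r')$ and $x\in\mathcal B(\beta_1,\dots,\beta_\ell)$, written in the digits of type $e_{u_k}$. The expansion of $(\lambda,x)$ is $\overline\lambda\,\overline x\,\overline{\mathsf b_k}$.

A factor of $x$ that is preceded by at least $y>0$ symbols of the body has rate at most $\alpha e^{2/y}$. In particular, for $k\ge1$, the word $x$ has rate at most $\alpha e^{1/s_k}$.

*Right bodies* $\rho\in\Lambda'_k(r)$ are defined symmetrically. An element of $\Lambda'_{k+1}(r)$ is a pair $(x,\rho)$ with $x\in\mathcal B(\beta_\ell,\dots,\beta_1)$ and $\rho\in\Lambda'_k(r')$. Its expansion is $\overline{\mathsf a_k}\,\overline x\,\overline\rho$. Every estimate for left bodies has a mirror version for right bodies, with the same proof.

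**Lemma 4.** We have $C_k^{-1}\Phi(r)\le|\Lambda_k(r)|\le C_k\Phi(r)$. For $1\le d\le r$, deleting the first $d$ symbols from the words $\overline\lambda$, $\lambda\in\Lambda_k(r)$, leaves at most $\kappa(d)|\Lambda_k(r)|$ distinct words, where
$$\kappa(d)=C\alpha^{-d}d^{-3/2}.$$

*Proof.* The product of the bases is $\Phi(r-h_k)/\Phi(r')$. By Lemma 3 and induction, $|\Lambda_{k+1}(r)|/\Phi(r)$ is bounded above and below in terms of $\alpha,h_0,\dots,h_k$. This proves the first claim.

The recursion for $\Lambda_k(r)$ determines lengths $0=r^{(0)}<\dots<r^{(k)}=r$ with $r^{(j)}\in I_j$. The portions of a body between consecutive lengths are chosen independently. Suppose $r^{(j)}<d\le r^{(j+1)}$. By Lemma 3, what remains of this portion has at most $C_j\Phi(r^{(j+1)})/\Phi(d)$ possible values. Dividing by $|\Lambda_{j+1}(r^{(j+1)})|$ bounds the required ratio by $C_j/\Phi(d)$.

This last constant depends only on $\alpha,h_0,\dots,h_j$. For $j=0$ it depends only on $\alpha$. For $j\ge1$ it is at most $\log s_j\le\sqrt d$, by (3). ∎

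Set $\kappa(d)=1$ for $d\le0$. The property we need is
$$\sum_{d\in\mathbb Z}\alpha^d\kappa(d)\le C. \tag{6}$$

### 3.4. Middles

For $k\ge1$ put $\eta_k(n)=(\psi(n)-3\log r_k)/n$. This sequence is eventually positive and tends to $0$. The inequality $\eta_k(n+1)\le\eta_k(n)$ is equivalent to
$$\psi(n)-n\big(\psi(n+1)-\psi(n)\big)\ge3\log r_k,$$
and the left side is nondecreasing by concavity. Hence $\eta_k$ is positive and nonincreasing from some $N_k'$ onwards.

Choose $N_k\ge N'_k$ so large that, for all $n>N_k$ and $r\in I_k$,
$$\max(N_k',4r_k)\,\eta_k(n)\le1,\qquad \psi(n)-\psi(n-4r_k)\le1,\qquad g(n)\ge K^2|\Lambda_k(r)||\Lambda'_k(r_k)|. \tag{7}$$

Let $N_k<n\le N_{k+1}$. Choose $r(n)\in I_k$ so that $\ell_n=n-2-r(n)-r_k$ is divisible by $h_k$. Note that $\ell_n\ge n-4r_k$.

Consider the words $x$ in the digits of type $e_{u_k}$ with $\|x\|=\ell_n$ and rate at most $\alpha e^{\eta_k(n)}$. By Lemma 3 and (7), there are at least $e^{-1}\alpha^{\ell_n}e^{\psi(n)}r_k^{-3}$ of them. By Lemma 4,
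$$\frac{g(n)}{K^2|\Lambda_k(r(n))||\Lambda_k'(r_k)|}\le C_k\alpha^{\ell_n}e^{\psi(n)}r_k^{-4},$$
which is smaller by (3). The left side is at least $1$ by (7). We can therefore choose a set $X_n$ of such words, the *middles*, so that
$$g(n)\le K^2E_n\le2g(n),\qquad\text{where }E_n=|\Lambda_k(r(n))|\,|X_n|\,|\Lambda_k'(r_k)|. \tag{8}$$

### 3.5. Special letters

There are three kinds of special letters of level $k+1$. Each has a *content*, which is a word over $A_k$ without markers.

**Left caps.** There is a letter $\mathsf L_{k+1}(i,(\lambda,x))$ for each pin $i$ and each left body $(\lambda,x)$ of level $k+1$. Its content is $\mathsf L_k(i,\lambda)\,x$. Here $\mathsf L_0(i,\emptyset)$ is the pin $i$.

**Right caps.** Symmetrically, $\mathsf R_{k+1}((x,\rho),j)$ has content $x\,\mathsf R_k(\rho,j)$, and $\mathsf R_0(\emptyset,j)$ is the pin $j$.

**Carriers** (only for $k\ge1$). There is one for each tuple $(n,i,\lambda,x,\rho,j)$, where $i,j$ are pins and
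$$N_k<n\le N_{k+1},\qquad\lambda\in\Lambda_k(r(n)),\qquad x\in X_n,\qquad\rho\in\Lambda_k'(r_k).$$
We call $n$ its *size*. If $i=j$, the carrier is *diagonal*. Otherwise it has a *switch*, which is on or off. The content is
$$\begin{cases}\mathsf L_k(i,\lambda)\,x\,\mathsf R_k(\rho,j)&\text{if the carrier is diagonal or switched on,}\\ \mathsf L_k(i,\lambda)\,x\,\mathsf R_k(\rho,i)&\text{if it is switched off.}\end{cases}$$

Let $t=t_{k+1}$. The $\tau$-image of a special letter with content $\gamma$ is
$$\begin{aligned}
&\mathsf a^t\,\Pi\,\mathsf b^{t-1}\,\mathsf o^R\,\gamma\,\mathsf b&&\text{for a left cap,}\\
&\mathsf a\,\gamma\,\mathsf o^R\,\Pi\,\mathsf a^{t-1}\,\mathsf b^t&&\text{for a right cap,}\\
&\mathsf a^t\,\Pi\,\mathsf o^R\,\gamma\,\mathsf o^{R'}\,\mathsf b^t&&\text{for a carrier.}
\end{aligned} \tag{9}$$
Here $\Pi=\prod z^{f_z}$, the product running over the letters of $\Delta$ in order. We number the carriers and give the $\nu$-th one the exponent $R'=\lfloor t/2\rfloor-\nu$. The exponents $R$ and $f_z$ are determined by requiring that (9) be a **rearrangement of $\tau(\mathsf a_{k+1})^t$**.

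That word contains each marker exactly $t$ times and every other letter at least $t$ times. The number of special letters and their possible contents do not depend on $t$. So for large $t$, whatever the switches,
$$R,\ R',\ f_z\ \ge\ t/3>\max(J,N_{k+1}),\qquad|A_{k+1}|\le\log t. \tag{10}$$
This completes the construction.

### 3.6. First properties

Switches do not change the number of occurrences of any letter in any $\tau$-image. So the parameters and the words (4) can be chosen once, for all settings of the switches. All estimates below are uniform in the setting.

The $\tau$-images are distinct. Indeed, a word (4) reveals $\iota(v)$ and contains only one $\mathsf a$. The three forms in (9) differ in their initial or final runs. A cap reveals its content, and a carrier reveals $R'$. The rest of (H1), and (H2), are immediate.

The letter $z$ treated in §3.2 occurs $\varphi(v)$ times in each ordinary letter of type $e_v$. By the rearrangement condition, it occurs $t\varphi(u_{k+1})$ times in each special letter of level $k+1$. This gives (H3). Thus **every setting of the switches gives a minimal subshift $Y$ SOE to $X$.**

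By induction, for $k\ge1$ the expansion of $\mathsf L_k(i,\lambda)$ ends with $\mathsf o_0^J\,i\,\overline\lambda$. Likewise, that of $\mathsf R_k(\rho,j)$ begins with $\overline\rho\,j\,\mathsf o_0^J$. A carrier of size $n$ that is diagonal or switched on therefore contains its *core*
$$i\,\overline\lambda\,\overline x\,\overline\rho\,j,$$
a word of length $n$, with $\mathsf o_0^J$ on both sides. Distinct tuples give distinct cores.

Call the left-infinite expansion of $\mathsf o_k^\infty\mathsf L_k(i,\lambda)$ a *left context*, and define right contexts symmetrically. For fixed $i$ and $r$, the left contexts with $\lambda\in\Lambda_k(r)$ have at most
$$\kappa(r-q)\,|\Lambda_k(r)| \tag{11}$$
suffixes of length $q$. This is Lemma 4 when $q<r$, and it is trivial when $q\ge r$. Summing over $i$ and $r\in I_k$ and using (6), we get
$$\sum_{q\ge0}\alpha^{-q}\,\#\{\text{length-}q\text{ suffixes of left contexts of level }k\}\le C_kr_k^2. \tag{12}$$

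## 4. Counting words

A *window* is an occurrence of a word of length $m$ in a point of $Y$. To count windows of a given kind means to count the distinct words they show. A window has *depth* $k$ if it lies inside one letter of the level-$(k+1)$ decomposition and crosses a cut of level $k$.

A window that crosses a cut of level $k$ has the form
$$y\,\overline w\,y', \tag{13}$$
where $w$ is the word of complete level-$k$ letters inside it, $y$ is a suffix of an expanded level-$k$ letter, and $y'$ is a prefix of one. Any of the three may be empty.

**Lemma 5.** Let $k\ge1$ and $s_k\le m<s_{k+1}$. At most $m^5(\log m)^3\alpha^m$ windows cross a cut of level $k+1$.

*Proof.* We use (13) at level $k+1$.

*The ends.* Let $q\le m$. By (4), (5) and Lemma 3, the expanded ordinary letters have at most $C_k\alpha^qm\log m$ suffixes of length $q$. Right caps and carriers have a single such suffix, since they end with $\mathsf b_k^t$.

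In a left cap with body $(\lambda,x)$, the suffix lies in $\overline x\,\overline{\mathsf b_k}$. The digits it meets are preceded by at least $s_{k+1}/2$ symbols of the body, so they have rate at most $\alpha e^{4/s_{k+1}}$. This gives at most $C_k\alpha^q$ suffixes. The same bounds hold for prefixes.

*The word $w$.* It is a factor of a concatenation of words (4) and (9) over $A_{k+1}$. It contains no special letter, because $\|w\|<s_{k+1}$.

Call the displayed powers and the digit words in (4) and (9) *long segments*. Each has an expansion longer than $m$, and the digit words have rate at most $\alpha e^{1/s_{k+1}}$. Between two consecutive long segments lies a cap letter or one of the five words $\emptyset,\mathsf a,\mathsf b,\mathsf{ba},\Delta$.

Hence $w=w_1w_0w_2$, where $w_0$ is one of these five words, and each of $w_1,w_2$ is a power of a letter, a factor of $\Delta$, or a digit word of rate at most $\alpha e^{1/s_{k+1}}$.

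Fix $\|w_1\|=\ell\le m$. In the first two cases $w_1$ is determined by its first letter, an ordinary letter of length at most $\ell$. There are at most $7|V_{k+1}|\alpha^\ell$ such letters. In the third case there are at most $C|V_{k+1}|\alpha^\ell$ choices. The same holds for $w_2$. So there are at most $C_km\alpha^\ell$ words $w$ with $\|w\|=\ell$.

Summing over the lengths of $y$ and $y'$ gives at most $C_km^2(m\log m)^2\,m\,\alpha^m$ windows. Now apply (3). ∎

For the next two lemmas, observe that if $m\ge t_{k+1}/3$, then the total number of windows inside special letters of level $k+1$ is at most
$$|A_{k+1}|\,t_{k+1}h_{k+1}\le t_{k+1}^2\log t_{k+1}\le m^3. \tag{14}$$

**Lemma 6.** Let $k\ge1$ and $m\ge s_k$. At most $m^7(\log m)^3\alpha^m$ windows have depth $k$ and do not meet the middle of a carrier of level $k+1$.

*Proof.* We use (13) at level $k$.

*The ends.* We claim that
$$\sum_{q\ge0}\alpha^{-q}\,\#\{\text{length-}q\text{ suffixes of expanded letters of }A_k\}\le C_kr_k^2\le C_km^2. \tag{15}$$
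Ordinary letters contribute at most $C_k$, and left caps are covered by (12). The other special letters have one suffix for each $q\le t_k$, and at most $|A_k|\le\log t_k$ suffixes for each larger $q$. This proves (15). The same bound holds for prefixes.

*The word $w$.* At most $\log m$ letters of $A_k$ have expansions of length at most $m$. This follows from (3) if $m<t_kh_k$, and from (10) otherwise. We count the words $w$ with $\|w\|=\ell\le m$.

Suppose first that the window lies in an ordinary letter (4). The words $w$ lying in $\Delta$, in a run, or in a single $x_u$ number at most $\log m+C_k\sigma_k^\ell$. Any other $w$ crosses a boundary between the displayed parts of (4). There are at most $C_km$ choices of $v$ and position, and at most $C_k\sigma_k^\ell$ words for each. By (5), the total is at most
$$C_km^2(\log m)\,\alpha^\ell. \tag{16}$$

Suppose next that the window lies in a special letter. By (14) we may assume $m<t_{k+1}/3$. Unless $w$ meets the content of a cap, it is a product of at most two powers of letters. There are at most $(m+1)(\log m)^2$ such words.

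If $w$ meets the content of a left cap, it is a factor of some $\mathsf o^\infty\,\mathsf L_k(i,\lambda)\,x\,\mathsf b$. There are two cases.

* If $w$ starts after the $m$-th digit of $x$, its digits have rate at most $\alpha e^{2/m}$. This gives at most $C\alpha^\ell$ words.
* Otherwise there are at most $2m+1$ starting positions, $h_k$ possible lengths of $\lambda$, and $\log m$ choices for the cap letter if $w$ contains it. The relevant bases have product at most $\sup_{a\ge0}\Phi(a+\ell)/\Phi(a)\le\alpha^\ell(m+1)^2$. This gives at most $C_km^3(\log m)\alpha^\ell$ words.

Right caps are symmetric. Altogether there are at most $C_km^3(\log m)^2\alpha^\ell$ words $w$. Multiply by the two sums (15) and apply (3). ∎

Let $c(n)$ be the number of switches of size $n$ that are on, with $c(n)=0$ for $n\le N_1$. By (8), $c(n)\le2g(n)$.

**Lemma 7.** Let $k\ge1$ and $m\ge s_k$. The number of windows that lie in a carrier of level $k+1$ and meet its middle is at most
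$$\sum_{\substack{N_k<n\le N_{k+1}\\ n\le m}}c(n)(m-n+1)+\Big(\frac CK+\frac{\log s_k}{s_k}\Big)g(m)+m^3\alpha^m .$$

*Proof.* By (14) we may assume $m<t_{k+1}/3$. The window then lies in the expansion of $\mathsf o^\infty\gamma\,\mathsf o^\infty$, where $\gamma$ is the content.

*(a) Windows containing the core of a switched-on carrier.* Each such carrier of size $n$ gives at most $m-n+1$ windows. This accounts for the sum.

*(b) Other windows containing the whole middle.* These also occur, in the same position relative to the middle, in a diagonal carrier. This is clear for a carrier that is switched off. In one that is switched on, the window stops short of one end of the core. We may then change the pin at that end to match the other, without changing the window.

Suppose the window extends $q$ symbols to the left of the middle and $q'$ to the right. Put $d=r(n)-q$ and $d'=r_k-q'$. Then $n=m+2+d+d'$, so $(d,d')$ determines $n,q,q'$. Moreover $n\le m+4r_k$, so (1) applies by (7).

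By (11), its mirror version, and (8), the number of windows with given $(d,d')$ is at most
$$KE_n\,\kappa(d)\kappa(d')\le\frac2K\,g(n)\,\kappa(d)\kappa(d')\le\frac CK\,g(m)\,\alpha^d\kappa(d)\,\alpha^{d'}\kappa(d').$$
By (6), the sum over $(d,d')$ is at most $Cg(m)/K$.

*(c) Windows not containing the whole middle.* Let $q\le m$, and consider a factor of length $q$ of an expanded middle from $X_n$. If $q\le N_k'$, then $q\eta_k(n)\le1$ by (7). If $q>N_k'$, then since $q\le n$,
$$q\eta_k(n)\le q\eta_k(q)\le\psi(m)-3\log r_k.$$
Apply the factor estimate of §3.1 with the largest of these rates. The middles at this level have, together, at most
$$C_k\alpha^q\max\big(1,\ e^{\psi(m)}r_k^{-3}\big)$$
factors of length $q$.

A window of kind (c) is such a factor, possibly preceded by a suffix of a left context or followed by a prefix of a right context, but not both. By (12) and (3), the number of these windows is at most
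$$C_kr_k^2\alpha^m\max\big(1,e^{\psi(m)}r_k^{-3}\big)\le m^3\alpha^m+\frac{\log s_k}{s_k}\,g(m).\qquad∎$$

Define
$$Q(m)=\sum_{n\le m}c(n)(m-n+1).$$

**Proposition 8.** If $K$ and $J$ are large enough in terms of $\alpha,g,\varepsilon$, there is $m_*$ such that, for every setting of the switches,
$$|p_Y(m)-Q(m)|\le\varepsilon g(m)\qquad(m\ge m_*).$$

*Proof.* Let $s_k\le m<s_{k+1}$ with $k\ge2$. All letters of level $k-1$ have expansions shorter than $m$. So every window crosses a cut of level $k+1$, or has depth $k$, or has depth $k-1$.

Apply Lemma 5, and apply Lemmas 6 and 7 for both $k$ and $k-1$. By hypothesis 3, $m^7(\log m)^3\alpha^m=o(g(m))$. Hence
$$p_Y(m)\le Q(m)+\big(C/K+o(1)\big)g(m).$$
The constant $C$ does not depend on $K$. Choose $K$ with $C/K<\varepsilon/2$.

For the lower bound, let $w$ be the core of a switched-on carrier of size $n$, with $m-J\le n\le m$. The $m-n+1$ words $\mathsf o_0^{\,q}\,w\,\mathsf o_0^{\,m-n-q}$ all occur in $Y$. As $w$ and $q$ vary they are distinct, because cores begin and end with pins. By (1),
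$$Q(m)-p_Y(m)\le\sum_{n<m-J}2g(n)(m-n+1)\le Cg(m)\sum_{d>J}(d+1)\alpha^{-d}.$$
Choose $J$ so that this is at most $\varepsilon g(m)$. ∎

## 5. Proof of Theorem A

**Lemma 9.** The set of words of length $m$ in $Y$ depends only on the switches of size at most $m$. Turning on one switch of size $m$ increases $p_Y(m)$ by $0$ or $1$. If all switches of size $m>N_1$ are on, then $p_Y(m)\ge g(m)$.

*Proof.* Turn on the switch of a carrier $(n,i,\lambda,x,\rho,j)$, and let $m\le n$. By (10), every displayed run in (9) has more than $m$ letters, both before and after the change. So the first and last $m$ symbols of the expanded carrier are unchanged. So is its set of length-$m$ factors that avoid the content. Only the factors of the expansion of $\mathsf o^\infty\gamma\,\mathsf o^\infty$ remain to be considered.

Before the change, all these factors occur in the diagonal carrier with pins $(i,i)$ and the same $\lambda,x,\rho$. So no factor is lost.

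After the change, a factor that ends before the last symbol of the core occurs in the diagonal carrier with pins $(i,i)$. A factor that starts after the first symbol of the core occurs in the one with pins $(j,j)$. Since $m\le n$, the only possible new factor is the core itself, when $m=n$.

This argument applies to the set of length-$m$ factors of all expanded letters of any fixed level, and that set depends on only finitely many switches. Taking the union over levels proves the first two claims.

If all switches of size $m$ are on, all $K^2E_m\ge g(m)$ cores of length $m$ occur in $Y$. ∎

We now set the switches. There are $(K^2-K)E_n\ge(1-1/\alpha)g(n)$ switches of size $n>N_1$. So we may provisionally take
$$c(n)=\lfloor(1-1/\alpha)^2g(n)\rfloor\qquad(n>N_1).$$
We have $\sum_{d\ge0}(d+1)\alpha^{-d}=(1-1/\alpha)^{-2}$. By hypothesis 1, estimate (1) and dominated convergence, this choice gives $Q(m)/g(m)\to1$.

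Choose $m_0>\max(m_*,N_1)+2$ so large that
$$|Q(m)-g(m)|\le\varepsilon g(m) \tag{17}$$
for $m=m_0-2$ and $m=m_0-1$. By (2), we may also require
$$2(1+\varepsilon)g(m-1)-(1-\varepsilon)g(m-2)+\varepsilon g(m)\le g(m)\qquad(m\ge m_0). \tag{18}$$
Keep the provisional switches of size less than $m_0$. We reset the others by induction on the size.

Let $m\ge m_0$. Suppose that the switches of smaller size are set and that (17) holds at $m-1$ and $m-2$. Turn off all switches of size $m$. Then $Q(m)=2Q(m-1)-Q(m-2)$, so Proposition 8 and (18) give
$$p_Y(m)\le2Q(m-1)-Q(m-2)+\varepsilon g(m)\le g(m).$$

Now turn these switches on one at a time. By Lemma 9, $p_Y(m)$ grows in steps of at most one and ends at a value of at least $g(m)$. Stop when $p_Y(m)=g(m)$. Proposition 8 then gives (17) at $m$, so the induction continues.

By Lemma 9, later choices do not change $p_Y(m)$. The final setting therefore gives $p_Y(m)=g(m)$ for all $m\ge m_0$. By §3.6, $Y$ is minimal and SOE to $X$. ∎

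## 6. Proof of Theorem B

The condition is necessary because $p_Y(n)\ge\alpha^n$.

For sufficiency, carry out §§3.1–3.2 with no special letters. The only parameters are then $H_k,s_k,n_k$, and no constant depends on $g$ or $K$. Lemma 1 applies as before. The digits give $p_Y(h_k)\ge\alpha^{h_k}$, so the entropy is at least $\log\alpha$.

Lemma 5 remains valid. In the proof of Lemma 6, the sums (15) are now at most $C_k$, and only the case (16) occurs. Hence $p_Y(m)\le m^6\alpha^m$ for all large $m$, and the entropy equals $\log\alpha$.

We claim that
$$p_Y(n_k)\le C_k\alpha^{n_k}. \tag{19}$$
A window of length $n_k$ meets at most $n_k$ letters of level $k$. In a concatenation of words (4), the parts $\Delta$, $\mathsf{ba}$ and $x_u$ are separated by at least $n_k$ letters $\mathsf o$. So the window meets at most one of these parts.

The windows that meet no $x_u$ number at most $C_kn_k$. For any other window, the letters it meets form a word $\mathsf o^qx'$ or $x'\mathsf o^q$, where $x'$ is a factor of some $x_u$ and $\|x'\|\le n_k+2H_k$. Each $x'$ accounts for at most $C_k$ windows. So these windows number at most
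$$C_k\sum_{\ell\le n_k+2H_k}\sigma_k^\ell\le C_k\alpha^{n_k},$$
because $\sigma_k\le\alpha e^{1/n_k}$. This proves (19).

The constant in (19) is known before $n_k$ is chosen. Since $\limsup g_n/\alpha^n=\infty$, we can choose $n_k$ with $g_{n_k}\ge kC_k\alpha^{n_k}$. Then $p_Y(n_k)/g_{n_k}\le1/k$.

If $K^0(X)$ is divisible, use the last part of Lemma 2, so that all letters of level $k$ have length $H_k$. Consider the point that has a cut of every level at the origin. It shows $\overline{\mathsf b_k}\,.\,\overline{\mathsf a_k}$ around every multiple of $H_{k+1}$, for every $k$. It is therefore a Toeplitz sequence. ∎

## 7. Proof of Theorem C

**The case $\alpha>1$.** Let $\psi$ be the least concave majorant of
$$\max\big(8\log n,\ \log(ng_n\alpha^{-n})\big).$$
For each $\delta>0$, this sequence lies below an affine function of slope $\delta$. So $\psi$ is finite and $\psi(n)=o(n)$, and its increments tend to $0$. Theorem A applies to $\lceil\alpha^ne^{\psi(n)}\rceil$. It gives $Y$ of entropy $\log\alpha$ with $p_Y(n)\ge ng_n$ for all large $n$.

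**The case $\alpha=1$.** Use two digits of each type, and let the $x_u$ in (4) be arbitrary words in these digits. The number of words (4) is exponential in $H$, so the pigeonhole step of §3.2 still supplies the required letters.

After choosing $H_k$, choose $N_k$ so that $2^{\lfloor n/h_k\rfloor}\ge ng_n$ for all $n>N_k$. At level $k+1$, use a single special letter, of the carrier form in (9). Its content is the concatenation of all words of $N_{k+1}$ digits of type $e_{u_k}$.

Lemma 1 applies as in §3.6. For $N_k<n\le N_{k+1}$ we have $p_Y(n)\ge2^{\lfloor n/h_k\rfloor}\ge ng_n$.

Decomposing words into level-$k$ letters shows that the entropy is at most $\log|A_k|/\min_{v\in V_k}h(v)$. Now $|A_k|=2|V_k|+3$ is fixed before $H_k$. So we can make this bound less than $1/k$ for every $k$, and the entropy is zero. ∎

## 8. Two complements

Following [5], a minimal subshift is *pseudo-Toeplitz* if it has a Bratteli–Vershik model in which the ratio of the largest to the smallest height at level $k$ tends to $1$.

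**Proposition 10.** Every infinite minimal subshift is pseudo-Toeplitz.

*Proof.* Fix a point $y_0$ and a clopen neighbourhood $B$ of it. By minimality, there is $R$ such that every point enters $B$ in fewer than $R$ steps. For $N>R$, choose a clopen set $B'\subset B$ containing $y_0$, with all return times at least $N^2$. Split the towers over $B'$ so that each has a constant height and a constant pattern of visits to $B$.

Cut each tower into pieces of height $N$ or $N+1$. Then move each interior cut up to the next visit to $B$. The result is a Kakutani–Rokhlin partition whose base contains $y_0$ and lies in $B$, with all heights in $[N-R,N+R+1]$. Splitting its towers further, without changing their heights, makes it refine any given clopen partition.

Iterate, with $B$ inside the previous base and shrinking to $y_0$, and with $N/R\to\infty$. This gives the required model by [9]. ∎

**Proposition 11.** If a minimal subshift $Y$ of entropy $\log\alpha$ is SOE to an infinite odometer, then $p_Y(n)/\alpha^n\to\infty$.

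*Proof.* The unit of $K^0(Y)$ is divisible by arbitrarily large integers $q$. For such $q$, write $1=qf+F\circ S-F$, where $S$ is the shift and $f,F$ are continuous and integer-valued. Then $F\bmod q$ is a factor map onto $\mathbb Z/q\mathbb Z$.

For large $n$, each word of length $n$ determines the value of this map at its first position. Call this value the phase of the word, and let $p_i(n)$ count the words of phase $i$.

Words of any fixed phase have exponential growth rate $\alpha$. Cutting long words of phase $i$ into blocks of length $n$ therefore gives $\prod_{j=0}^{q-1}p_{i+jn}(n)\ge\alpha^{qn}$. Multiplying over $i$ gives $\prod_ip_i(n)\ge\alpha^{qn}$. By the inequality of arithmetic and geometric means, $p_Y(n)=\sum_ip_i(n)\ge q\alpha^n$. ∎

Thus $\lceil c\alpha^n\rceil$, which satisfies hypotheses 1 and 2 of Theorem A, is not realized in every SOE class. Two questions remain open: the slowest growth of $g(n)/\alpha^n$ for which Theorem A holds, and whether it has an analogue for $\alpha=1$. The different problem of bounding the complexity at *all* lengths is studied by Mauduit and Moreira [12].
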